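\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal O}
\newcommand{\sX}{\mathcal X}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ch}[1]{\langle #1\rangle}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\fil}{fil}
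\DeclareMathOperator{\rsw}{rsw}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[The evaluation filtration via formal automorphisms]
{The evaluation filtration on the Brauer group via formal automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
We give a short proof of the theorem of Krishna--Majumder which compares the
evaluation filtration on the Brauer group with Kato's filtration in positive
characteristic. The proof rests on one formula, similar to Cartan's formula for
the Lie derivative, for the action on a Brauer class of an automorphism close to
the identity. We also remove the hypotheses on the special fiber from the theorem.
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
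A Brauer class on a variety over a local field can be evaluated at closed points,
and one would like to know how close two points must be for their values to agree.
Bright--Newton \cite{BN} answered this question over $p$-adic fields in terms of
Kato's refined Swan conductor. Krishna--Majumder \cite{KM} obtained the answer in
positive characteristic, and their result has since been applied to zero-cycles
and to weak approximation (cf.\ \cite{KM-2}, \cite{LS}). Our aim is to derive it
directly from Kato's description of the Brauer group of a discretely valued field
and from purity. We begin with the statement.

\subsection{The theorem of Krishna--Majumder}\label{sec:Thm}
Fix a henselian discrete valuation field $k$ of characteristic $p>0$, with
excellent valuation ring $\sO_k$ and finite residue field $\F$. As in
\cite[\S~3.3]{KM}, let $\sX$ be a connected regular scheme which is separated,
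faithfully flat and of finite type over $\sO_k$. Denote its generic fiber by $X$
and its special fiber by $\sX_s$. Let $Y_1,\ldots,Y_r$ be the irreducible
components of $Y=(\sX_s)_{\rm red}$, let $Y^o$ be the regular locus of $Y$, and
let $g\colon Y^o\to\Spec(\F)$ be the structure map.

Let $K_i$ be the fraction field of the henselized local ring of $\sX$ at the
generic point of $Y_i$. Kato \cite{Kato-89} defined an increasing filtration
$\fil_n\Br(K_i)$, $n\ge0$, and refined Swan conductors
\[
\rsw_n=(\alpha_n,\beta_n)\colon \fil_n\Br(K_i)\to
\Omega^2_{k(Y_i)}\oplus\Omega^1_{k(Y_i)}\qquad(n\ge1),
\]
which we recall in \S~\ref{sec:Kato}. A class belongs to $\fil_n\Br(X)$ if it
restricts into $\fil_n\Br(K_i)$ for all $i$. The image of $\Br(k)$ in $\Br(X)$ is
denoted by $\Br_0(X)$.

Let $X^o_\fin$ consist of the closed points $P\in X$ whose closure $\ov P$ in
$\sX$ is regular, is finite over $\sO_k$ and meets $Y$ only in $Y^o$. For such a
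point, put
\begin{align*}
B(P,N)&=\{Q\in X^o_\fin\mid \ov Q\times_\sX NY=\ov P\times_\sX NY\}\qquad(N\ge1),\\
B(P,0)&=\{Q\in X^o_\fin\mid [k(Q):k]=[k(P):k]\}.
\end{align*}
For $\chi\in\Br(X)$, let $\ev_\chi(P)\in\Q/\Z$ be the Hasse invariant of
$\chi|_{k(P)}$. For $n\ge-1$, the group $\Ev_n\Br(X)$ consists of those $\chi$ for
which $\ev_\chi$ is constant on each of the sets $B(P,n+1)$. The group
$\Ev_{-2}\Br(X)$ consists of those for which $\ev_\chi$ vanishes on $X^o_\fin$.

\begin{thm}\label{thm:Main}
The residues along the $Y_i$ define a homomorphism
$\partial_X\colon\fil_0\Br(X)\to H^1_{\text{\rm\'et}}(Y^o,\Q/\Z)$, and the
following hold.
\begin{enumerate}
\item For $n\ge1$,
\[
\Ev_n\Br(X)=\{\chi\in\fil_{n+1}\Br(X)\mid\beta_{n+1}(\chi|_{K_i})=0
\text{ for all }i\}.
\]
\item $\Ev_0\Br(X)=\fil_0\Br(X)$.
\item $\Ev_{-1}\Br(X)=\Br(\sX)+\Br_0(X)$. If $\sX_s$ is reduced, this group equals
\[
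\{\chi\in\fil_0\Br(X)\mid\partial_X(\chi)\in g^*H^1_{\text{\rm\'et}}(\F,\Q/\Z)\}.
\]
\item $\Ev_{-2}\Br(X)=\Br(\sX)$.
\end{enumerate}
\end{thm}

\begin{remk}
Theorem~\ref{thm:Main} contains \cite[Thm.~1.1]{KM}. There, $Y$ is a simple normal
crossing divisor. Moreover, item (3) is proved there when the $Y_i$ are
geometrically connected and have equal multiplicities in $\sX_s$. We need none of
these conditions. As in \cite{KM}, the field $k$ need not be complete and $X$ need
not be smooth.
\end{remk}

\subsection{Outline of the proof}\label{sec:Outline}
Bright--Newton lower the Swan conductor by a sequence of blow-ups.
Krishna--Majumder restrict to relative curves and use the Kato complex. This
requires the filtered de Rham--Witt theory of \cite{KM-1} and a specialization
theorem for Swan conductors, in which conductor $2$ in characteristic $2$ needs a
separate treatment. We use none of these tools.

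The completed local ring of $\sX$ at a closed point of $Y^o$ is a power series
ring $A=\kappa[[\pi,t_1,\ldots,t_q]]$, where $\pi$ defines $Y$. Two regular formal
curves agree modulo $\pi^N$ exactly when they are conjugate under an automorphism
of $A$ which is the identity modulo $\pi^N$. We therefore keep the curve fixed and
move the Brauer class. Suppose that $\chi\in\fil_N$ and that $\sigma$ is, to first
order, $1+\pi^r\xi$ for a logarithmic vector field $\xi$. We show that
\begin{equation}\label{eqn:Intro}
\sigma\chi-\chi\equiv\delta\bigl(\pi^{r-N}\iota_\xi\rsw_N(\chi)\bigr)
\pmod{\fil_{N-r-1}},
\end{equation}
where $\iota_\xi$ is contraction and $\delta$ is the usual map from $1$-forms to
$p$-torsion Brauer classes. This is a computation with a single symbol
(Proposition~\ref{prop:Cartan}).

If $\beta_N(\chi)=0$, the cases $r=N$ and $r=N-1$ of \eqref{eqn:Intro}, together
with purity, show that $\chi$ is fixed by every automorphism which is the identity
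modulo $\pi^N$. This gives one inclusion in items (1) and (2). The case $r=N$ also
detects a non-zero $\beta_N(\chi)$, and the case $r=1$ turns a non-zero
$\alpha_N(\chi)$ into a non-zero $\beta_{N-1}(\sigma\chi-\chi)$. This gives the
other inclusion. Item (4) then follows from the density of Frobenius elements. We
deduce item (3) from item (4) by using curves tangent to $Y$.

Several of the underlying ideas are due to others. Measuring ramification by the
difference of two nearby pull-backs is the method of Abbes--Saito \cite{AS}, who
work on a dilatation of the diagonal; see \cite{Yatagawa} for the non-logarithmic
version and \cite{RS} for reciprocity sheaves. The expansion of Witt vectors in
Lemma~\ref{lem:Witt} is of the kind used in \cite{AS}, and the manipulation of
symbols there is in the style of \cite{Kato-89}. The two alternatives of
Proposition~\ref{prop:Detect} are modeled on those of \cite[Thm.~B]{BN}. The
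argument for item (4) is the one used in \cite{KM}, and goes back to \cite{CTSaito}
for classes of order prime to $p$. What we add is the formula \eqref{eqn:Intro}
for Brauer classes, its use through the automorphisms of $A$, and the argument for
item (3).

We prove \eqref{eqn:Intro} in \S~\ref{sec:Field}, apply it to power series rings
in \S~\ref{sec:Formal}, and deduce Theorem~\ref{thm:Main} in \S~\ref{sec:Global}.

\subsection{Notation}\label{sec:Notn}
We abbreviate $H^1_{\text{\rm\'et}}(-,\Q/\Z)$ to $H^1(-)$. For $\psi\in H^1(R)$ and
$b\in R^\times$, the cup product $\{\psi,b\}\in\Br(R)$ is the class of the
associated cyclic algebra. For a finite field $\kappa$, evaluation at the
Frobenius $\Fr$ identifies $H^1(\kappa)$ with $\Q/\Z$. Hasse invariants are
normalized so that $\{\psi,b\}$ has invariant $v(b)\psi(\Fr)$ when $\psi$ is
unramified.

By \emph{purity} we mean the following statement \cite[Thm.~1.2]{Ces}. If $Z$ is a
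regular integral Noetherian scheme, then $\Br(Z)$ is the intersection of the groups
$\Br(\sO_{Z,z})$, for $z$ of codimension one, inside the Brauer group of the
function field. By \'etale excision, membership of $\Br(\sO_{Z,z})$ can be tested
after henselization at $z$.

\section{Kato's filtration and automorphisms}\label{sec:Field}
This section recalls the results of Kato that we need and proves
\eqref{eqn:Intro}. Throughout, $K$ is a henselian discrete valuation field of
characteristic $p$, with valuation $v$, valuation ring $\sO$, maximal ideal
$\fm=(\pi)$ and residue field $F$. A bar denotes reduction modulo $\fm$. We
identify $H^1(\sO)$ with $H^1(F)$ and $\Br(\sO)$ with $\Br(F)$.

\subsection{Symbols}\label{sec:Symbols}
For an $\F_p$-algebra $R$, Artin--Schreier--Witt theory gives homomorphisms
$W_{l+1}(R)\to H^1(R)$, $l\ge0$, which are compatible with the Verschiebung $V$.
Let $\ch a_l$ be the image of the Teichm\"uller vector $[a]\in W_{l+1}(R)$. Then
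$V^i[a]\in W_{l+1}(R)$ has image $\ch a_{l-i}$. By Hensel's lemma,
$\ch a_l=0$ in $H^1(K)$ when $a\in\fm$. We shall use the classical relation
\begin{equation}\label{eqn:Rel}
\{\ch a_l,a\}=0\qquad(a\in K^\times),
\end{equation}
and the functorial homomorphism
\begin{equation}\label{eqn:delta}
\delta\colon\Omega^1_R\to\Br(R)[p],\qquad\delta(a\dlog b)=\{\ch a_0,b\},
\end{equation}
which is surjective (cf.\ \cite{KOS}, \cite[\S~1.3]{Kato-89}). We need
\eqref{eqn:delta} only for fields and for localizations of power series rings over
a finite field.

Let $\Omega^1_\sO(\log)$ be the module of logarithmic forms. It is additively
generated by the forms $u\dlog b$ with $u\in\sO$ and $b\in K^\times$. Its reduction
modulo $\fm$ is
\[
\omega^1=\Omega^1_F\oplus F\dlog\pi,
\]
in which $\dlog(u\pi^j)=\dlog\ov u+j\dlog\pi$ for $u\in\sO^\times$. Put
$\omega^2=\bigwedge^2_F\omega^1=\Omega^2_F\oplus(\Omega^1_F\wedge\dlog\pi)$.

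\subsection{Kato's filtration}\label{sec:Kato}
Write $\fil_n=\fil_n\Br(K)$ for $n\ge0$. In this section only, we set
$\fil_{-1}=0$. The following is contained in
\cite[Thm.~3.2, Lem.~3.7, \S~5, Prop.~6.1]{Kato-89}.

\begin{thm}[Kato]\label{thm:Kato}
The filtration $\fil_\bullet$ is exhaustive and has the following properties.
\begin{enumerate}
\item $\fil_0$ consists of the classes $\chi=\chi_0+\{\psi,\pi\}$ with
$\chi_0\in\Br(\sO)$ and $\psi\in H^1(\sO)$. The character
$\partial\chi:=\psi\in H^1(F)$ depends only on $\chi$.
\item $\fil_n$ is generated by $\fil_0$ and the symbols $\{\ch a_l,b\}$ with
$a,b\in K^\times$ and $p^lv(a)\ge-n$.
\item For $n\ge1$, the refined Swan conductor is a homomorphism
$\rsw_n\colon\fil_n\to\omega^2$ with kernel $\fil_{n-1}$. On the symbols of item
(2), it is given by
\begin{equation}\label{eqn:rsw}
\rsw_n\{\ch a_l,b\}=\ov{\pi^na^{p^l}}\,\dlog a\wedge\dlog b.
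\end{equation}
\end{enumerate}
\end{thm}

The formula \eqref{eqn:rsw} is usually stated for characters: the refined Swan
conductor of $\ch a_l$ is $-a^{p^l}\dlog a$ (see also \cite[\S~3.2]{KLS}). Kato
defines $\rsw_n$ through the cup product with $1+\pi^nT$, so \eqref{eqn:rsw}
follows from this by skew-symmetry. The choice of sign convention has no effect on
Theorem~\ref{thm:Main}.

The classes in $\fil_0$ will be called \emph{tame}, and $\partial\chi$ is the
\emph{residue} of $\chi$. We write
$\rsw_n(\chi)=\alpha_n(\chi)+\beta_n(\chi)\wedge\dlog\pi$. A change of $\pi$
multiplies $\beta_n$ by a non-zero scalar. Theorem~\ref{thm:Kato} shows that
$\fil_n$, $\partial$ and $\rsw_n$ are compatible with extensions of $K$ in which
$\pi$ remains a uniformizer.

Let $\rho$ be the right side of \eqref{eqn:rsw}. If $\rho\ne0$, then
$u=\pi^na^{p^l}$ is a unit and $d\ov u=\ov u\,(n\dlog\pi+p^l\dlog a)$. Hence
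$d\rho=n\dlog\pi\wedge\rho$. Comparing the coefficients of $\dlog\pi$ gives the
known identity (cf.\ \cite[\S~2]{BN})
\begin{equation}\label{eqn:Closed}
d\beta_n(\chi)=n\,\alpha_n(\chi)\qquad(\chi\in\fil_n).
\end{equation}

For $n\ge0$, the map $\eta\mapsto\delta(\pi^{-n}\eta)$ sends $\Omega^1_\sO(\log)$
into $\fil_n$ and $\pi\Omega^1_\sO(\log)$ into $\fil_{n-1}$. It therefore induces
\[
\delta_n\colon\omega^1\to\fil_n/\fil_{n-1}.
\]
For $\eta\in\Omega^1_F$, $c\in F$ and $n\ge1$, we have
\begin{equation}\label{eqn:delta-n}
\partial\,\delta_0(\eta+c\dlog\pi)=\ch c_0,\qquad
\rsw_n\delta_n(\eta)=d\eta+n\,\eta\wedge\dlog\pi.
\end{equation}
Both formulas follow from Theorem~\ref{thm:Kato} on writing $\eta$ as a sum of
forms $\ov u\dlog\ov b$ with $u,b\in\sO^\times$.

\subsection{The action of an automorphism}\label{sec:Action}
The following lemma is the only computation with Witt vectors in this paper.

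\begin{lem}\label{lem:Witt}
Let $1\le r\le N$. Let $a,b\in K^\times$ with $p^lv(a)\ge-N$, and let $y\in\fm^r$.
Put $z=\ov{\pi^{N-r}a^{p^l}y}\in F$. Then the classes
\[
\{\ch{a(1+y)}_l-\ch a_l,\,b\}\qquad\text{and}\qquad\{\ch a_l,\,1+y\}
\]
lie in $\fil_{N-r}$. Their images in $\fil_{N-r}/\fil_{N-r-1}$ are
$\delta_{N-r}(z\dlog b)$ and $-\delta_{N-r}(z\dlog a)$, respectively.
\end{lem}
\begin{proof}
Over the torsion-free ring $\Z[T]/(T^2)$, the Witt vectors $[1+T]-1$ and
$(T,T,\ldots)$ both have $i$-th ghost component $p^iT$, so they are equal.
Consequently $[1+y]-1=\sum_iV^i[y_i]$ with $y_i\equiv y\bmod y^2\sO$. Multiplying
by $[a]$, we get
\[
\ch{a(1+y)}_l-\ch a_l=\sum_{i=0}^l\ch{a^{p^i}y_i}_{l-i}.
\]
For $i<l$, we have $p^{l-i}v(a^{p^i}y_i)\ge-N+pr\ge-(N-r-1)$. The cup product of
the $i$-th term with $b$ thus lies in $\fil_{N-r-1}$. (When $r=N$, the term itself
is zero, since $a^{p^i}y_i\in\fm$.) The term $i=l$ contributes
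$\delta(a^{p^l}y_l\dlog b)$, whose image is $\delta_{N-r}(z\dlog b)$. This proves
the first assertion.

Next, the relation \eqref{eqn:Rel} for $a$ and for $a(1+y)$ gives
\[
\{\ch a_l,1+y\}=\{\ch a_l,a(1+y)\}=-\{\ch{a(1+y)}_l-\ch a_l,\,a(1+y)\}.
\]
The second assertion follows from the first, because $\dlog(1+y)=0$ in $\omega^1$.
\end{proof}

\begin{defn}
Let $r\ge1$. An automorphism $\sigma$ of $K$ has \emph{level $r$} if
$\sigma(b)/b\in1+\fm^r$ for all $b\in K^\times$. We do not require $r$ to be
maximal.
\end{defn}

Such a $\sigma$ preserves $v$ and acts trivially on $F$. The map
$u\mapsto\ov{\pi^{-r}(\sigma u-u)}$ is a derivation $\sO\to F$ which kills $\fm$.
It induces a derivation $D$ of $F$, which we call the \emph{leading derivation} of
$\sigma$ at level $r$. Put $c=\ov{\pi^{-r}(\sigma\pi/\pi-1)}$, and let
$\xi\colon\omega^1\to F$ be the linear form which equals $\eta\mapsto\eta(D)$ on
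$\Omega^1_F$ and sends $\dlog\pi$ to $c$. Then
\begin{equation}\label{eqn:xi}
\xi(\dlog b)=\ov{\pi^{-r}(\sigma b/b-1)}\qquad(b\in K^\times),
\end{equation}
since both sides are homomorphisms in $b$ which agree on units and on $\pi$.
Contraction is defined by $\iota_\xi(\eta\wedge\eta')=\xi(\eta)\eta'-\xi(\eta')\eta$.
For $\alpha\in\Omega^2_F$ and $\beta\in\Omega^1_F$, this gives
\begin{equation}\label{eqn:Contract}
\iota_\xi(\alpha+\beta\wedge\dlog\pi)=\iota_D\alpha-c\beta+\beta(D)\dlog\pi.
\end{equation}

\begin{prop}\label{prop:Cartan}
Let $1\le r\le N$, let $\sigma$ have level $r$, and let $\chi\in\fil_N$. Then
$\sigma\chi-\chi$ lies in $\fil_{N-r}$, and its image in
$\fil_{N-r}/\fil_{N-r-1}$ is $\delta_{N-r}(\iota_\xi\rsw_N(\chi))$.
\end{prop}
\begin{proof}
It is enough to treat the generators in Theorem~\ref{thm:Kato}(2). Suppose first
that $\chi=\chi_0+\{\psi,\pi\}$ is tame, so that $\rsw_N(\chi)=0$. As $\sigma$ is
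trivial on $F$, it fixes $\chi_0$ and $\psi$. Hence
$\sigma\chi-\chi=\{\psi,\sigma\pi/\pi\}$. This class lies in $\Br(\sO)$ and reduces
to $\{\psi,1\}=0$, so it vanishes.

Now let $\chi=\{\ch a_l,b\}$ with $p^lv(a)\ge-N$. Then
\[
\sigma\chi-\chi=\{\ch{\sigma a}_l-\ch a_l,\,\sigma b\}+\{\ch a_l,\,\sigma b/b\}.
\]
Apply Lemma~\ref{lem:Witt} to the two terms, with $1+y=\sigma a/a$ and
$1+y=\sigma b/b$, respectively. Since $\dlog\sigma b=\dlog b$ in $\omega^1$, it
follows from \eqref{eqn:xi} that $\sigma\chi-\chi$ lies in $\fil_{N-r}$ and has image
\[
\delta_{N-r}\Bigl(\ov{\pi^Na^{p^l}}\,
\bigl(\xi(\dlog a)\dlog b-\xi(\dlog b)\dlog a\bigr)\Bigr).
\]
By \eqref{eqn:rsw}, this is $\delta_{N-r}(\iota_\xi\rsw_N(\chi))$.
\end{proof}

\begin{cor}\label{cor:Cases}
In the situation of Proposition~\ref{prop:Cartan}, let $\alpha=\alpha_N(\chi)$ and
$\beta=\beta_N(\chi)$, and let $D$ be the leading derivation of $\sigma$ at level
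$r$.
\begin{enumerate}
\item If $r=N$, then $\sigma\chi-\chi$ is tame with residue $\ch{\beta(D)}_0$.
\item If $r=N-1$, $\beta=0$ and $D=0$, then $\sigma\chi-\chi$ is tame.
\item If $r=1<N$ and $\beta=0$, then $\sigma\chi-\chi\in\fil_{N-1}$ and
$\beta_{N-1}(\sigma\chi-\chi)=-\iota_D\alpha$.
\end{enumerate}
\end{cor}
\begin{proof}
Substitute \eqref{eqn:Contract} into Proposition~\ref{prop:Cartan}. Item (1)
follows from the first formula of \eqref{eqn:delta-n}. In item (2), the
contraction is zero. In item (3), the second formula of \eqref{eqn:delta-n} gives
$(N-1)\iota_D\alpha$, and $N\alpha=0$ by \eqref{eqn:Closed}.
\end{proof}

\section{Brauer classes on a formal neighborhood}\label{sec:Formal}
We now prove the local form of Theorem~\ref{thm:Main}. Fix a finite field $\kappa$
of characteristic $p$ and an integer $q\ge0$, and put
\[
A=\kappa[[\pi,t_1,\ldots,t_q]],\qquad \ov A=\kappa[[t_1,\ldots,t_q]],\qquad
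U=\Spec(A[1/\pi]).
\]
Let $\fm_A$ be the maximal ideal of $A$. We apply \S~\ref{sec:Field} to the
fraction field $K$ of the henselization of $A_{(\pi)}$. Its residue field $F$ is
the fraction field of $\ov A$. The $dt_j$ form a basis of $\Omega^1_{\ov A}$ and of
$\Omega^1_F$, and we denote the dual derivations by $D_j$. The filtration, the
residue and the refined Swan conductors on $\Br(U)$ are those induced from $\Br(K)$.

\subsection{Tame classes}\label{sec:Tame}
Since $A$ is henselian, $H^1(\kappa)=H^1(A)=H^1(\ov A)\subset H^1(F)$ and
$\Br(A)=\Br(\kappa)=0$. By purity, a tame class in $\Br(U)$ with zero residue lies
in $\Br(A)$, and is therefore zero.

\begin{lem}\label{lem:Tame}
The map $\psi\mapsto\{\psi,\pi\}$ is an isomorphism $H^1(\kappa)\to\fil_0\Br(U)$.
\end{lem}
\begin{proof}
The map is injective because $\partial\{\psi,\pi\}=\psi$. Its image is divisible,
hence a direct summand of the torsion group $\fil_0\Br(U)$. So it suffices to show
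that the image contains every tame class $\chi$ of prime order $\ell$.

If $\ell\ne p$, the Gysin sequence \cite[\S~3.7]{CTS} embeds $\Br(U)[\ell]$ into
$H^1(\ov A)[\ell]$. This group has order $\ell$, so all of $\Br(U)[\ell]$ comes
from $H^1(\kappa)[\ell]$.

If $\ell=p$, write $\chi=\delta(\eta)$ with $\eta\in\Omega^1_{A[1/\pi]}$. Let $F'$
be the perfect closure of $F$. Schmid's formula \cite[Chap.~XIV, \S~5]{Serre} says
that
\[
\delta(\eta)=\{\ch{\Res\eta}_0,\pi\}\quad\text{in }\Br(F'((\pi))),
\]
where $\Res\eta$ is the coefficient of $d\pi/\pi$. As $H^1(F)=H^1(F')$, we get
$\partial\chi=\ch{\Res\eta}_0$. But $\Res\eta\in\ov A$, because
$A[1/\pi]=\ov A((\pi))$. Hence $\psi=\partial\chi$ belongs to
$H^1(\ov A)=H^1(\kappa)$. The class $\chi-\{\psi,\pi\}$ is tame with zero residue,
so it vanishes.
\end{proof}

\subsection{Branches}\label{sec:Branches}
A \emph{branch} is a prime ideal $\fp\subset A$ such that $\pi\notin\fp$ and
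$A/\fp$ is a discrete valuation ring. Let $e(\fp)$ be the valuation of $\pi$ in
$A/\fp$. For $\chi\in\Br(U)$, let $\ev_\chi(\fp)$ be the Hasse invariant of $\chi$
over the fraction field of $A/\fp$. Thus
\begin{equation}\label{eqn:Ev-tame}
\ev_{\{\psi,\pi\}}(\fp)=e(\fp)\,\psi(\Fr)\qquad(\psi\in H^1(\kappa)).
\end{equation}
By Lemma~\ref{lem:Tame}, a tame class is zero if and only if its value at the
branch $\fp_0=(t_1,\ldots,t_q)$ is zero.

For $N\ge1$, we call two branches \emph{$N$-congruent} if
$\fp+\pi^NA=\fq+\pi^NA$. This implies $e(\fp)=e(\fq)$. Let $G$ be the group of
$\kappa$-algebra automorphisms of $A$ which preserve $\pi A$, and let $G_N$ be the
subgroup which acts trivially on $A/\pi^NA$. The group $G$ acts on $K$, on $\Br(U)$
and on the branches. It preserves the filtration and $N$-congruence, and
\begin{equation}\label{eqn:Equiv}
\ev_{\sigma\chi}(\fp)=\ev_\chi(\sigma^{-1}\fp)\qquad(\sigma\in G).
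\end{equation}

Let $\sigma\in G_N$. Then $\sigma$ acts trivially on
$\sO/\fm^N=A_{(\pi)}/\pi^NA_{(\pi)}$. So if $\sigma\pi=\pi$, it has level $N$. In
general, if $N\ge2$, it has level $N-1$, and its leading derivation at that level
is zero.

\begin{lem}\label{lem:Orbit}
The $N$-congruence classes of branches are the orbits of $G_N$.
\end{lem}
\begin{proof}
An orbit is clearly contained in one congruence class. Conversely, let $\fp$ and
$\fq$ be $N$-congruent, and put $e=e(\fp)=e(\fq)$. A group is not the union of two
proper subgroups, so some $w\in\fm_A$ lies in neither $\fp+\fm_A^2$ nor
$\fq+\fm_A^2$. There are then $\kappa$-algebra surjections
$f,f'\colon A\to\kappa[[u]]$ with kernels $\fp,\fq$ such that $f(w)=f'(w)=u$.
Modulo $u^{eN}$, both factor through $A/(\fp+\pi^NA)=A/(\fq+\pi^NA)$. This
$\kappa$-algebra is generated by $w$, so $f\equiv f'\bmod u^{eN}$.

As $f$ is surjective and $f(\pi^N)$ generates $(u^{eN})$, we can find $c_j\in A$
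with
\[
f'(\pi)=f(\pi+c_0\pi^N),\qquad f'(t_j)=f(t_j+c_j\pi^N)\quad(1\le j\le q).
\]
The element $1+c_0\pi^{N-1}$ is a unit, even when $N=1$, because $f(\pi)$ and
$f'(\pi)$ have the same valuation. Hence $\pi\mapsto\pi+c_0\pi^N$,
$t_j\mapsto t_j+c_j\pi^N$ defines an element $\sigma\in G_N$. We have
$f'=f\circ\sigma$, and so $\fq=\sigma^{-1}\fp$.
\end{proof}

\subsection{Wild classes}\label{sec:Wild}
The next two propositions give the two inclusions in Theorem~\ref{thm:Main}(1)
and (2).

\begin{prop}\label{prop:Invariant}
Let $N\ge1$, and let $\chi\in\fil_N\Br(U)$ satisfy $\beta_N(\chi)=0$. Then $\chi$
is fixed by $G_N$. In particular, $\ev_\chi$ is constant on each $N$-congruence
class of branches.
\end{prop}
\begin{proof}
Let $\sigma\in G_N$. Suppose first that $\sigma\pi=\pi$. Then $\sigma$ has level
$N$. By Corollary~\ref{cor:Cases}(1), the class $\sigma\chi-\chi$ is tame with
zero residue, so it vanishes.

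Suppose next that $\sigma t_j=t_j$ for all $j$. Then $\sigma\chi-\chi$ is again
tame. For $N\ge2$, this is Corollary~\ref{cor:Cases}(2). For $N=1$, the identity
\eqref{eqn:Closed} gives $\rsw_1(\chi)=0$, so that $\chi$ and $\sigma\chi$ are
themselves tame. Since $\sigma\fp_0=\fp_0$, the value of $\sigma\chi-\chi$ at
$\fp_0$ is zero by \eqref{eqn:Equiv}. Hence $\sigma\chi=\chi$.

In general, define $\tau\in G_N$ by $\tau\pi=\sigma\pi$ and $\tau t_j=t_j$. Then
$\tau$ is of the second kind and $\tau^{-1}\sigma$ is of the first, so $\sigma$
fixes $\chi$. The last assertion follows from Lemma~\ref{lem:Orbit} and
\eqref{eqn:Equiv}.
\end{proof}

We say that a form in $\Omega^i_F$ is \emph{non-zero at the origin} if it lies in
$\Omega^i_{\ov A}$ but not in $\fm_A\Omega^i_{\ov A}$.

\begin{prop}\label{prop:Detect}
Let $N\ge1$ and $\chi\in\fil_N\Br(U)$. Put $\alpha=\alpha_N(\chi)$ and
$\beta=\beta_N(\chi)$.
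\begin{enumerate}
\item If $\beta$ is non-zero at the origin, then $\ev_\chi$ takes different values
on two $N$-congruent branches.
\item If $N\ge2$, $\beta=0$ and $\alpha$ is non-zero at the origin, then $\ev_\chi$
takes different values on two $(N-1)$-congruent branches.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Choose $j$ such that $\beta(D_j)\in\ov A$ has constant term $b\ne0$, and choose
$c\in\kappa$ with $\Tr_{\kappa/\F_p}(cb)\ne0$. Let $\tau\in G_N$ send $t_j$ to
$t_j+c\pi^N$ and fix the other variables. It has level $N$ and leading derivation
$cD_j$. By Corollary~\ref{cor:Cases}(1), the class $\tau\chi-\chi$ is tame with
residue $\ch{c\beta(D_j)}_0=\ch{cb}_0\in H^1(\kappa)$. It follows from
Lemma~\ref{lem:Tame}, \eqref{eqn:Ev-tame} and \eqref{eqn:Equiv} that
\[
\ev_\chi(\tau^{-1}\fp_0)-\ev_\chi(\fp_0)=\tfrac1p\Tr_{\kappa/\F_p}(cb)\ne0.
\]

(2) Choose $j$ such that $\iota_{D_j}\alpha$ is non-zero at the origin. Let
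$\sigma\in G_1$ send $t_j$ to $t_j+\pi$ and fix the other variables. It has level
$1$ and leading derivation $D_j$. By Corollary~\ref{cor:Cases}(3), item (1) applies
to $\sigma\chi-\chi$ with $N-1$ in place of $N$. So $\ev_{\sigma\chi}-\ev_\chi$
takes different values on two $(N-1)$-congruent branches $\fp$ and $\fq$. By
\eqref{eqn:Equiv}, the function $\ev_\chi$ must then separate $\fp$ from $\fq$, or
$\sigma^{-1}\fp$ from $\sigma^{-1}\fq$. Both pairs are $(N-1)$-congruent.
\end{proof}

\begin{exm}
Let $N\ge2$ be divisible by $p$, and let $\chi=\delta(\pi^{-N}t_1\,dt_2)$, so that
$\rsw_N(\chi)=dt_1\wedge dt_2$. For $a,b\in\kappa$, Schmid's formula gives the value
$-\frac1p\Tr_{\kappa/\F_p}(ab)$ on the branch $t_1=a\pi$, $t_2=b\pi^{N-1}$,
$t_3=\cdots=t_q=0$. The two automorphisms in the proof of item (2) vary $a$ and
$b$, respectively. This applies equally when $p=N=2$.
\end{exm}

\section{Comparison of the two filtrations}\label{sec:Global}
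We return to the setting of \S~\ref{sec:Thm} and prove Theorem~\ref{thm:Main}. Put
$q=\dim(X)$ and $Y_i^o=Y_i\cap Y^o$, so that $Y^o$ is the disjoint union of the
$Y_i^o$.

\subsection{Points and branches}\label{sec:Points}
Let $x\in Y_i^o$ be a closed point, and let $\pi$ be a local equation of $Y$ at
$x$. Extend $\pi$ to a regular system of parameters $\pi,t_1,\ldots,t_q$ of
$\sO_{\sX,x}$. The completion of $\sO_{\sX,x}$ is then the ring $A$ of
\S~\ref{sec:Formal}, with $\kappa=k(x)$. The element $\pi$ is a uniformizer of both
fields in the extension $K_i\subset K$. Hence $\Br(X)\to\Br(U)$ is compatible with
the filtrations, the residues and the refined Swan conductors.

Every $P\in X^o_\fin$ specializes to a unique closed point of $Y^o$. If this point
is $x$, the ideal of $\ov P$ generates a branch $\wh P\subset A$, and $A/\wh P$ is
the completion of $\sO_{k(P)}$. In particular, $\ev_\chi(P)=\ev_\chi(\wh P)$. For
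$N\ge1$, the set $B(P,N)$ consists of the points $Q$ specializing to $x$ for which
$\wh Q$ is $N$-congruent to $\wh P$. We put $e(P)=e(\wh P)$.

\begin{lem}\label{lem:Approx}
For every branch $\fp\subset A$ and every $M\ge1$, there is a point
$P\in X^o_\fin$ specializing to $x$ such that $\wh P$ is $M$-congruent to $\fp$.
\end{lem}
\begin{proof}
Write $\fp=(f_1,\ldots,f_q)$, where the $f_j$ are part of a regular system of
parameters. The ideal $J=\fp+\pi^MA$ is $\fm_A$-primary, so there are
$f'_j\in\sO_{\sX,x}$ with $f'_j\equiv f_j\bmod\fm_AJ$. The $f'_j$ are again part of
a regular system of parameters, and $(f'_1,\ldots,f'_q,\pi^M)A=J$ by Nakayama's
lemma. Thus $R=\sO_{\sX,x}/(f'_1,\ldots,f'_q)$ is a discrete valuation ring in
which $\pi\ne0$. It is a local ring of a quasi-finite $\sO_k$-algebra at a point of
the special fiber. Since $\sO_k$ is henselian, $R$ is finite over $\sO_k$
\cite[Chap.~I, Thm.~4.2]{Milne}. Since $\sX$ is separated, $\Spec(R)\to\sX$ is a
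closed immersion. Take $P$ to be its generic point.
\end{proof}

\subsection{The case $n\ge0$}\label{sec:Nonneg}
For $n\ge0$, let $\fil'_n\Br(X)$ be the group of classes $\chi\in\fil_{n+1}\Br(X)$
such that $\beta_{n+1}(\chi|_{K_i})=0$ for all $i$. By \eqref{eqn:Closed}, we have
$\fil'_0\Br(X)=\fil_0\Br(X)$.

\begin{prop}\label{prop:Nonneg}
$\Ev_n\Br(X)=\fil'_n\Br(X)$ for all $n\ge0$.
\end{prop}
\begin{proof}
The inclusion $\fil'_n\Br(X)\subset\Ev_n\Br(X)$ is
Proposition~\ref{prop:Invariant} with $N=n+1$, applied at each closed point of
$Y^o$.

Conversely, let $\chi\in\Ev_n\Br(X)$. Choose $M\ge n+1$ with
$\chi\in\fil_{M-1}\Br(X)$. At any closed point of $Y^o$, the function $\ev_\chi$ is
constant on $M$-congruence classes of branches by
Proposition~\ref{prop:Invariant}. By Lemma~\ref{lem:Approx} and the assumption on
$\chi$, it is therefore constant on $(n+1)$-congruence classes of branches.

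Suppose that the condition defining $\fil'_n\Br(X)$ fails at $Y_i$. Let $N$ be the
least integer with $\chi|_{K_i}\in\fil_N\Br(K_i)$, and let $(\alpha,\beta)$ be its
refined Swan conductor. Then one of the following holds:
\[
N\ge n+1\ \text{ and }\ \beta\ne0;\qquad\quad
N\ge n+2,\ \ \beta=0\ \text{ and }\ \alpha\ne0.
\]
The scheme $Y_i^o$ is smooth over $\F$. So it has a closed point $x$ at which the
chosen uniformizer of $K_i$ (taken in the function field) is a local equation of
$Y$, and at which $\beta$, respectively $\alpha$, is regular and does not vanish.
In either case, Proposition~\ref{prop:Detect} gives two $(n+1)$-congruent branches
at $x$ on which $\ev_\chi$ takes different values. This is a contradiction.
\end{proof}

\subsection{The case $n<0$}\label{sec:Neg}
For $\psi\in H^1(Y^o)$ and a closed point $x\in Y^o$, let $\psi(x)\in\Q/\Z$ be the
value of $\psi|_{k(x)}$ at the Frobenius of $k(x)$.

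\begin{lem}\label{lem:Residue}
The residues along the $Y_i$ define a homomorphism
$\partial_X\colon\fil_0\Br(X)\to H^1(Y^o)$ with kernel $\Br(\sX)$. If
$\chi\in\fil_0\Br(X)$ has $\partial_X(\chi)=\psi$, and $P\in X^o_\fin$ specializes
to $x$, then
\begin{equation}\label{eqn:Ev-global}
\ev_\chi(P)=e(P)\,\psi(x).
\end{equation}
\end{lem}
\begin{proof}
Let $\psi_i\in H^1(k(Y_i))$ be the residue of $\chi|_{K_i}$, and let $Z$ be the
normalization of $Y_i^o$ in the corresponding cyclic extension. At each closed
point $x\in Y_i^o$, Lemma~\ref{lem:Tame} shows that $\psi_i$ extends over the
completed local ring $\ov A$ of $Y_i^o$. Normalization commutes with completion for
varieties, so $Z$ is \'etale over $x$. Hence $\psi_i$ lies in the subgroup
$H^1(Y_i^o)$ of $H^1(k(Y_i))$, and we set $\partial_X(\chi)=(\psi_i)_i$. The kernel
of $\partial_X$ is $\Br(\sX)$ by purity. The formula \eqref{eqn:Ev-global} follows
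from Lemma~\ref{lem:Tame} and \eqref{eqn:Ev-tame}.
\end{proof}

\begin{lem}\label{lem:Minus-2}
$\Ev_{-2}\Br(X)=\Br(\sX)$.
\end{lem}
\begin{proof}
A class in $\Br(\sX)$ has zero values by Lemma~\ref{lem:Residue}. Conversely, a
class $\chi\in\Ev_{-2}\Br(X)$ lies in $\Ev_0\Br(X)=\fil_0\Br(X)$. Put
$\psi=\partial_X(\chi)$. By Lemma~\ref{lem:Approx} applied to $\fp_0$, each closed
point $x\in Y^o$ is the specialization of a point $P$ with $e(P)=1$. So $\psi(x)=0$
for all $x$. The Frobenius elements generate a dense subgroup of
$\pi_1^{\rm ab}(Y_i^o)$ (cf.\ \cite[Thm.~5.8.16]{Szamuely}). Hence $\psi=0$ and
$\chi\in\Br(\sX)$.
\end{proof}

\begin{lem}\label{lem:Minus-1}
$\Ev_{-1}\Br(X)=\Br(\sX)+\Br_0(X)$.
\end{lem}
\begin{proof}
A class $\gamma\in\Br(k)$ of invariant $c$ has $\ev_\gamma(P)=[k(P):k]\,c$. With
Lemma~\ref{lem:Minus-2}, this shows that the right side is contained in the left.

For a closed point $x\in Y_i^o$, put $w(x)=m_i[k(x):\F]$, where $m_i$ is the
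multiplicity of $Y_i$ in $\sX_s$. If $P$ specializes to $x$, then $\sO_{k(P)}$ is
finite and free over $\sO_k$, and reduction modulo the maximal ideal of $\sO_k$
gives
\begin{equation}\label{eqn:Degree}
[k(P):k]=e(P)\,w(x).
\end{equation}
In particular, $B(P,1)\subset B(P,0)$. So any $\chi\in\Ev_{-1}\Br(X)$ lies in
$\Ev_0\Br(X)=\fil_0\Br(X)$. Put $\psi=\partial_X(\chi)$, and let $I$ be the
greatest common divisor of all the $w(x)$. We claim that
\begin{equation}\label{eqn:Prop}
\frac{w(x')}{I}\,\psi(x)=\frac{w(x)}{I}\,\psi(x')
\qquad\text{for all closed points }x,x'\in Y^o.
\end{equation}

If $q=0$, then $\sX$ is connected and quasi-finite over the henselian ring $\sO_k$.
So $Y$ is a single point and the claim is trivial. If $q\ge1$, the branch
$(\pi-t_1^e,t_2,\ldots,t_q)$ meets $Y$ with multiplicity $e$, for any $e\ge1$. By
Lemma~\ref{lem:Approx}, there are therefore points $P$ and $P'$ specializing to $x$
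and $x'$ with $e(P)=w(x')/I$ and $e(P')=w(x)/I$. They have the same degree by
\eqref{eqn:Degree}, so $\ev_\chi(P)=\ev_\chi(P')$. By \eqref{eqn:Ev-global}, this
is \eqref{eqn:Prop}.

Now write $I=\sum_ja_jw(x_j)$ with $a_j\in\Z$, and choose $c\in\Q/\Z$ such that
$Ic=\sum_ja_j\psi(x_j)$. For every closed point $x\in Y^o$, the claim gives
\[
\psi(x)=\sum_ja_j\frac{w(x_j)}{I}\,\psi(x)
=\frac{w(x)}{I}\sum_ja_j\psi(x_j)=w(x)\,c.
\]
By \eqref{eqn:Ev-global} and \eqref{eqn:Degree}, it follows that
$\ev_\chi(P)=[k(P):k]\,c$ for all $P\in X^o_\fin$. If $\gamma\in\Br(k)$ has
invariant $c$, then $\chi-\gamma$ lies in $\Ev_{-2}\Br(X)=\Br(\sX)$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:Main}.}
The map $\partial_X$ is constructed in Lemma~\ref{lem:Residue}. Items (1) and (2)
are Proposition~\ref{prop:Nonneg}, item (4) is Lemma~\ref{lem:Minus-2}, and the
first assertion of item (3) is Lemma~\ref{lem:Minus-1}.

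Finally, suppose that $\sX_s$ is reduced, so that a uniformizer $\pi_k$ of $k$ is a
uniformizer of every $K_i$. The group $\Br(k)$ consists of the classes
$\{\psi,\pi_k\}$ with $\psi\in H^1(\F)$, and $\partial_X\{\psi,\pi_k\}=g^*\psi$.
Since $\partial_X$ has kernel $\Br(\sX)$, the inverse image of $g^*H^1(\F)$ under
$\partial_X$ is $\Br(\sX)+\Br_0(X)$. This is the second assertion of item (3).
\qed

\end{document}
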